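\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}

\begin{document}

\title[Continuity along the null locus]{Continuity of degenerate
Monge-Amp\`ere potentials along the null locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of complex Monge-Amp\`ere equations with $L^p$ density in a big
class are continuous on the ample locus. We study them on its complement $Y$.
In any dimension and for any big class, we show that a solution is continuous
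at a point of $Y$ as soon as its restriction to $Y$ is.

On a K\"ahler threefold with a semipositive and big form, we prove that the
continuous approximation property holds if it holds on a resolution of each
null surface, however these surfaces meet. Global continuity follows unless
$Y$ contains a surface of one special kind, which we describe. That case is
left open.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$ and let $\omega\ge0$
be a smooth closed $(1,1)$-form with $\int_X\omega^n>0$. When $v$ is a
suitably normalized measure with $L^p$ density, $p>1$, the equations
$$
(\omega+dd^c\f)^n=e^{\e\f}v,\qquad \e\ge 0, \leqno{(DMA^\e_v)}
$$
have bounded $\omega$-plurisubharmonic solutions \cite{EGZ09}. If $\omega$ is
K\"ahler they are continuous \cite{Kol}. Continuity in general was the main
application of the viscosity method of Eyssidieux, Guedj and Zeriahi
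\cite{EGZ11}. The proof of their global comparison principle had a gap,
however. The erratum \cite{EGZ17} recovers continuity on the ample locus and
leaves open what happens on its complement, the \emph{non-K\"ahler locus} $Y$.

Continuity is known in various situations where $\omega$ is pulled back from a
K\"ahler form on a singular space \cite{DZ,CGZ,GGZ,CC}. Without such a
contraction, it was recently proved for surfaces by Dang, Zhang and Zhou
\cite{DZZ}, and it follows when $\dim Y\le1$ from a smooth approximation
theorem of Qin \cite{Qin}. Qin also shows that smooth approximation fails on
threefolds. In that dimension $Y$ may contain surfaces on which the kernel of
$\omega$ is a foliation with non-closed leaves, and then no contraction
exists.

Our first result moves the question from $X$ to $Y$. It needs no
semipositivity. If $\theta$ is a smooth closed real $(1,1)$-form with big
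class, call \emph{$L^p$-potential} a $\theta$-psh function with minimal
singularities whose non-pluripolar Monge-Amp\`ere measure has a density in
$L^p$ for some $p>1$ (see \cite{BEGZ}). The solutions of $(DMA^\e_v)$ are
$L^p$-potentials.

\vskip.2cm

\noindent{\bf Theorem A.}
{\em Let $\f:X\to[-\infty,+\infty)$ be an $L^p$-potential in a big class on a
compact K\"ahler manifold. Then $\f$ is continuous at a point $y\in Y$ if and
only if $\f|_Y$ is continuous at $y$.}

\vskip.2cm

Let now $\omega$ be a closed positive $(1,1)$-current with continuous local
potentials. Following \cite{EGZ09,GLZ}, we say that $(X,\omega)$ has the
\emph{approximation property} if every $\omega$-psh function is a decreasing
limit of continuous $\omega$-psh functions. This makes sense whether or not
the class is big. If it is big, $Y$ is its null locus \cite{CT}. For a
resolution $S$ of a component of $Y$, always taken to be K\"ahler, we write
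$\omega_S$ for the pull-back of $\omega$.

\vskip.2cm

\noindent{\bf Theorem B.}
{\em Let $\omega$ be a closed positive $(1,1)$-current with continuous local
potentials on a compact K\"ahler manifold $X$, with $\int_X\omega^n>0$. Assume
that $n=3$, or more generally that $\omega_S^2=0$ on a resolution $S$ of each
component of $Y$. If each $(S,\omega_S)$ has the approximation property, then
so does $(X,\omega)$, and all $L^p$-potentials in the class of $\omega$ are
continuous on $X$.}

\vskip.2cm

The statement is reminiscent of Keel's theorem \cite{Keel}, by which
semiampleness in positive characteristic is decided on the null locus. Here,
though, each component is tested separately. Nothing is assumed about the
singularities of $Y$, whose branches can be glued by correspondences with
infinite orbits. An analysis of the pairs $(S,\omega_S)$ then gives:

\vskip.2cm

\noindent{\bf Corollary C.}
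{\em Let $X$ be a compact K\"ahler threefold and $\omega\ge0$ a smooth closed
$(1,1)$-form with $\int_X\omega^3>0$. Then $(X,\omega)$ has the approximation
property and the solutions of $(DMA^\e_v)$ are continuous on $X$, except
possibly when a resolution $S$ of a surface in $Y$ has all of the following
properties:
\begin{enumerate}[\rm(a)]
\item the class of $\omega_S$ is nonzero and is not pulled back from a curve;
\item every positive current with continuous potentials in this class, and in
particular $\omega_S$, vanishes on a nonempty open subset of $S$;
\item $S$ contains a compact real analytic Levi-flat hypersurface.
\end{enumerate}}

\vskip.2cm

This falls short of the full threefold case. Such surfaces are not ruled out,
and we have neither a proof nor a counterexample for them. We do show that the
problem for projective threefolds is equivalent to the approximation problem
for projective surfaces with $\omega_S^2=0$.

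\smallskip

The article is arranged as follows. The first section proves a lower bound for
envelopes near $Y$, from which we deduce Theorem A and a minimum principle.
The bound comes from the Kiselman-Legendre transform, used together with a
K\"ahler current as in \cite{Dem,BD,DDG}. What we add is that the loss of
positivity can be matched with the logarithmic pole of this current. In the
second section the minimum principle is combined with an energy count for
correspondences on curves. The third section treats classes of numerical
dimension one and ends with the proofs of Theorem B and Corollary C. It adapts
to bounded potentials the alternative between fibrations and Levi-flat
hypersurfaces found by Koike \cite{Koi} for smooth ones, and it borrows from
the arguments of Napier and Ramachandran \cite{NR} on ends of K\"ahler
manifolds. The last section returns to viscosity solutions and to the
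remaining case.

\section{Envelopes near the non-K\"ahler locus}

In this section $(X,\beta)$ is a compact K\"ahler manifold, $d$ its distance,
and $B(x,r)$ denotes a closed ball. The form $\theta$ is smooth and closed,
with big class. We may assume $Y\neq\emptyset$.

\subsection{Potentials and envelopes}

By \cite[Theorem 3.17]{Bou}, after rescaling $\beta$, there is a $\theta$-psh
function $\psi$ with analytic singularities exactly along $Y$ such that
$\theta+dd^c\psi\ge\beta$. By the {\L}ojasiewicz inequality we can assume
\begin{equation}\label{eq:psi}
-A\,(1+|\log d(\cdot,Y)|)\le\psi\le0 .
\end{equation}

For $f\in C^0(X)$ let $P_\theta(f)$ be the largest $\theta$-psh function lying
below $f$.

\begin{lem}\label{lem:stab}
If $\f$ is an $L^p$-potential and $\de>0$, there is $f\in C^0(X)$ such that
$\f\le P_\theta(f)\le\f+\de$.
\end{lem}

\begin{proof}
Let $f_j$ be continuous functions decreasing to $\f$. After subtracting a
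constant, $f_1\le0$. The stability theorem of \cite{GZ} (see also \cite{DDG})
gives $C,\gamma>0$ such that $u\le\f+C\|(u-\f)_+\|_{L^1}^\gamma$ for every
$\theta$-psh $u\le0$. Apply it to $u=P_\theta(f_j)$, which lies between $\f$
and $f_j$.
\end{proof}

\subsection{A lower bound for envelopes}

\begin{prop}\label{prop:key}
There is a constant $C_0\ge1$, depending only on $(X,\beta,\theta)$, with the
following property. Let $f\in C^0(X)$, $u=P_\theta(f)$ and $\de,r_0>0$. There
is $r_1\in(0,1)$ such that, for $x\notin Y$, $t\in\R$ and $0<r\le r_1$, the
conditions
$$
\sup_{B(x,r_0)}u\le t+\de,\qquad \sup_{B(x,r)}u\ge t-\de
$$
imply
$$
u(x)\ge t-C_0\,\de\left(1+\frac{|\log d(x,Y)|}{|\log r|}\right).
$$
\end{prop}

\begin{proof}
We regularize $u$ in charts and glue by a maximum, as in \cite{BK}. Choose
finitely many charts $z_i$ onto the ball of radius $4$ such that the sets
$\{|z_i|<1\}$ cover $X$, and smooth potentials $g_i$ of $\theta$ on them. For
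$|z_i(y)|\le2$ and $0<s<1$ put
$$
m_i(y,s)=\sup_{|z_i-z_i(y)|\le s}(u+g_i)-g_i(y),\qquad
M(y,s)=\sup_{B(y,s)}u .
$$
The function $m_i$ is convex and nondecreasing in $\log s$. There is $L\ge1$,
independent of $u$, such that
\begin{equation}\label{eq:mM}
M(y,s/L)-Ls\le m_i(y,s)\le M(y,Ls)+Ls .
\end{equation}
For $0<c<1$ set
$$
u_{i,c}(y)=\inf_{0<s<1}\big[m_i(y,s)+s-c\log s\big].
$$
This function is $\theta$-psh by Kiselman's minimum principle \cite{Kis}. The
infimum can be restricted to $s\le c$, since the bracket increases for
$s\ge c$. By (\ref{eq:mM}) we have $m_j(y,s/L^2)\le m_i(y,s)+(L+1)s$. Hence
$u_{j,c}\le u_{i,c}+L'c$ where both are defined, with $L'=L+1+2\log L$. In
$$
u_c(y)=\max_{i:\ |z_i(y)|<2}\big[u_{i,c}(y)+L'c\,(1-|z_i(y)|^2)\big],
$$
a term with $|z_i|^2>2$ is thus dominated by any term with $|z_j|<1$. So $u_c$
is quasi-psh on $X$ and $\theta+dd^cu_c\ge-L''c\,\beta$, with $L''$
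independent of $u$ and $c$.

Put $\eta=L''c$. For small $c$ the function $(1-\eta)u_c+\eta\psi$ is
$\theta$-psh. Taking $s=c$ in the infimum shows that $u_c\le f+o(1)$ uniformly
as $c\to0$. Therefore, for $c$ small in terms of $f$ and $\de$,
\begin{equation}\label{eq:comp}
(1-\eta)u_c+\eta\psi-\de\le u .
\end{equation}

Now let $x,t,r$ be as in the statement and take $c=8\de/|\log r|$. Choose $i$
with $|z_i(x)|<1$, and $s_0<1$ with $Ls_0\le\min(r_0,\de)$. If $r_1$ is small,
(\ref{eq:mM}) gives
$$
m_i(x,s_0)\le t+2\de,\qquad m_i(x,Lr)\ge t-2\de .
$$
By convexity, the slope of $m_i(x,s)$ with respect to $\log s$ is at most
$4\de/\log(s_0/Lr)\le c$ for $s\le Lr$. It follows that
$m_i(x,s)-c\log s\ge m_i(x,Lr)$ for all $s<1$, whence $u_c(x)\ge t-2\de$.
Since $t\le\max f+\de$, we also have $\eta(t-2\de)\le\de$ for small $r_1$.
Then (\ref{eq:comp}) yields
$$
u(x)\ge t-4\de+\frac{8L''\de}{|\log r|}\,\psi(x),
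$$
and we conclude by (\ref{eq:psi}).
\end{proof}

\subsection{The restriction principle}

The next statement contains Theorem A. Its first assertion is well known.

\begin{theo}\label{thm:restr}
Let $\f$ be an $L^p$-potential, or an envelope $P_\theta(f)$ with
$f\in C^0(X)$. Then $\f$ is continuous outside $Y$, and at every point of $Y$
at which $\f|_Y$ is continuous.
\end{theo}

\begin{proof}
Let $y$ be one of these points. Since $\f$ is upper semicontinuous, we may
assume that $t=\f(y)$ is finite, and only a lower bound is needed. Fix $\de>0$
and an envelope $u$ with $\f\le u\le\f+\de/2$. Choose $r_0$ such that
$u\le t+\de$ on $B(y,2r_0)$.

If $y\notin Y$, apply Proposition \ref{prop:key} at points $x\ne y$ close to
$y$, with $r=d(x,y)$. If $y\in Y$, then $u\ge t-\de$ on a neighborhood of $y$
in $Y$, and we apply it at points $x\notin Y$ close to $y$, with $r=d(x,Y)$.
In both cases
$$
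\liminf_{x\to y}\f(x)\ge t-(2C_0+1)\de .
$$
As $C_0$ does not depend on the envelope, we can let $\de\to0$.
\end{proof}

\begin{rem}
An upper semicontinuous function on $Y$ is continuous on a dense $G_\de$
subset. Thus, in any big class, $\f$ is continuous as a function on $X$ at
every point of a dense $G_\de$ subset of $Y$.
\end{rem}

\subsection{The minimum principle}

From now on we assume that there is a continuous $\theta$-psh function
$\rho:X\to\R$, and we set $\omega=\theta+dd^c\rho$. Constants are
$\omega$-psh, so the envelope $P_\omega(f)=P_\theta(f+\rho)-\rho$ is bounded.
Since $\rho$ is uniformly continuous, Proposition \ref{prop:key} holds for
$P_\omega(f)$ after doubling $C_0$, and so does Theorem \ref{thm:restr}.

If $U$ is open in $Y$, we denote by $\partial U$ its boundary in $Y$.

\begin{prop}\label{prop:min}
There is a constant $C_1$ with the following property. Let $f\in C^0(X)$,
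$u=P_\omega(f)$ and $\de,r_0>0$. There is $r>0$ such that, if $t\in\R$ and a
nonempty open subset $U$ of $Y$ satisfy
\begin{enumerate}[\rm(i)]
\item $u\ge t$ on $\partial U$,
\item $d(y,\partial U)\le r$ for all $y\in U$,
\item $u\le t+\de$ on $\{x\in X:\ d(x,U)\le2r_0\}$,
\end{enumerate}
then $u\ge t-C_1\de$ on $U$.
\end{prop}

\begin{proof}
There are $C>0$ and $\kappa\in(0,1]$ such that any two nearby points
$y_1,y_2\in Y$ are joined in $Y$ by a path of length at most
$Cd(y_1,y_2)^\kappa$ \cite[Theorem 6.10]{BM}. Put $C_1=C_0(1+2/\kappa)$ and
$t'=t-C_1\de$. Consider the open set
$$
N=\{x\in X:\ d(x,U)<\min(r,\,d(x,Y\setminus U))\}\supset U .
$$
We claim that $u\ge t'$ on its boundary in $X$, provided $r\le r_0$ is small
enough.

Let $x$ be a boundary point and $s=d(x,U)$. Then
$s=\min(r,d(x,Y\setminus U))$, so $s=d(x,Y)$. If $s=0$, then $x\in\partial U$
and (i) applies. If $s=r$, then $d(x,\partial U)\le2s$ by (ii). Otherwise
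there are points $y_1\in\overline U$ and $y_2\in Y\setminus U$ at distance $s$
from $x$, and any path joining them in $Y$ meets $\partial U$. In the last two
cases $d(x,\partial U)\le s^{\kappa/2}$. Proposition \ref{prop:key}, with
radius $s^{\kappa/2}$, proves the claim.

By the usual gluing lemma, the function equal to $\max(u,t')$ on $N$ and to
$u$ elsewhere is $\omega$-psh. Moreover $f\ge t$ on $\partial U$, and $N$ lies
within distance $2r$ of $\partial U$. So $f\ge t-\de\ge t'$ on $N$ for small
$r$. The glued function lies below $f$, hence below $u$.
\end{proof}

\section{Null loci with tame components}

\subsection{Definitions}

Let $S$ be a connected compact K\"ahler manifold and $\omega_S$ a closed
positive $(1,1)$-current with continuous potentials.

\begin{defi}
The pair $(S,\omega_S)$ is \emph{fibred} if the class of $\omega_S$ is pulled
back by a surjective holomorphic map $\pi:S\to\Lambda$ with connected fibres
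onto a compact Riemann surface. It is \emph{tame} if it is fibred or if all
bounded $\omega_S$-psh functions are continuous.
\end{defi}

Both notions depend only on the class of $\omega_S$. In the fibred case write
$\omega_S=\pi^*\theta_\Lambda+dd^c\rho_S$ with $\theta_\Lambda$ smooth. A
$\pi^*\theta_\Lambda$-psh function is constant on the fibres by the maximum
principle, and descends to a $\theta_\Lambda$-subharmonic function. So a
bounded $\omega_S$-psh function has the form $w\circ\pi$, where
\begin{equation}\label{eq:w}
w=w_1-w_2,\quad w_1,w_2\ \text{bounded and quasi-subharmonic},\quad
w_2\ \text{continuous}.
\end{equation}

\subsection{Correspondences on curves}

Let $\Lambda$ and $\Gamma$ be compact Riemann surfaces, possibly disconnected,
and let $a,b:\Gamma\to\Lambda$ be holomorphic maps which are nonconstant on
each component. Let $F\subset\Lambda$ be a finite set containing their
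critical values.

\begin{lem}\label{lem:corr}
Let $w$ be as in {\rm(\ref{eq:w})}, nonconstant on each component of
$\Lambda$, with $w\circ a=w\circ b$. Let $K$ be the closure of $\{w<\tau\}$
and assume $c:=\max_Kw>\tau$. Then for almost every $t\in(\tau,c)$ and every
$s>0$ there is a nonempty open set $G\subset\Lambda\setminus F$ such that
\begin{enumerate}[\rm(1)]
\item $a^{-1}(G)=b^{-1}(G)$;
\item $G$ is a union of connected components of $\{w<t\}$, each of which meets
$\{w<\tau\}$ and has diameter less than $s$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two classical properties of subharmonic functions. First, if $w(p)>t$,
there are arbitrarily small circles centered at $p$, and a segment issuing
from $p$, on which $w>t$ \cite[\S5.4]{Ran}. Second, $w$ lies in $W^{1,2}$ and
is absolutely continuous on almost every horizontal or vertical segment of a
coordinate square.

Cover $\Lambda$ by the interiors of finitely many squares. A function of
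bounded variation takes almost every value finitely often. By Fubini's
theorem, for almost every $t$ the equation $w=t$ has finitely many solutions
on almost every horizontal or vertical segment. Fix such a
$t\in(\tau,c)\setminus w(F)$. Below, a \emph{component} is a connected
component of the open set $\{w<t\}$.

\smallskip

\emph{Step 1.} Call a component \emph{small} if its diameter is less than $s$
and it lies in a simply connected open subset of $\Lambda\setminus F$. We show
that all but finitely many components are small.

Suppose infinitely many components had diameters bounded away from zero. Then,
in one of the squares, infinitely many of them would project onto sets
containing a fixed interval of one of the axes. Every segment over this
interval would meet infinitely many components, against the choice of $t$. So
any sequence of distinct components has a subsequence shrinking to a point
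$p$, and necessarily $w(p)\ge t$. If $p\notin F$, they eventually lie in a
disc avoiding $F$. If $p\in F$, then $w(p)>t$, and they eventually lie in a
small disc around $p$ slit along a radius. This proves the assertion.

\smallskip

\emph{Step 2.} Call a component \emph{deep} if it meets $\{w<\tau\}$. There
are infinitely many deep components. Otherwise a point $p\in K$ with $w(p)=c$
would lie in the closure of one of them. This is impossible, since small
circles on which $w>t$ surround $p$.

\smallskip

\emph{Step 3.} The energy $E(V)=\int_Vdw\wedge d^cw$ of a component $V$ is
positive. Otherwise $w$ is constant on $V$. A segment on which $w$ is
continuous is then contained in $V$ as soon as it meets $V$. Using horizontal
and then vertical segments, we see that $V$ has full measure in any square it
meets. So $w$ is constant inside these squares, and then on a component of
$\Lambda$, which is excluded.

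\smallskip

\emph{Step 4.} By Steps 1 and 3 there is $E_0>0$ such that every component of
energy less than $E_0$ is small. Let $G$ be the union of the deep components
of energy less than $E_0$. It is nonempty by Step 2, because the total energy
is finite. It avoids $F$ and satisfies (2).

Let $\widetilde V$ be a connected component of
$\{w\circ a<t\}=\{w\circ b<t\}$. Then $a$ and $b$ map $\widetilde V$ properly
onto components $V$ and $V'$, say with degrees $k$ and $k'$. By conformal
invariance, $kE(V)=k'E(V')$. Assume $V\subset G$. Then $V'$ is deep. As $V$ is
small, $k=1$, so $E(V')\le E(V)<E_0$ and $V'\subset G$. Exchanging $a$ and
$b$, we get (1).
\end{proof}

\subsection{Continuity of envelopes}

\begin{theo}\label{thm:tame}
Let $\omega$ be a closed positive $(1,1)$-current with continuous potentials
and big class on a compact K\"ahler manifold $X$. Assume that each component
of $Y$ has a resolution $S$ such that $(S,\omega_S)$ is tame. Then
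$P_\omega(f)$ is continuous for every $f\in C^0(X)$. Consequently $(X,\omega)$
has the approximation property and all $L^p$-potentials are continuous.
\end{theo}

\begin{proof}
If continuous functions $f_j$ decrease to an $\omega$-psh function, so do the
$P_\omega(f_j)$. Together with Lemma \ref{lem:stab}, this gives the
consequences. By Theorem \ref{thm:restr}, it remains to show that
$u=P_\omega(f)$ has a continuous restriction to $Y$.

Suppose not. Let $Y_0$ be the union of the components of $Y$ on which $u$ is
continuous, and let $\nu:S\to Y$ be the disjoint union of the resolutions of
the other components. These are all fibred. We obtain a map
$\pi:S\to\Lambda$ and a function $w$ as in (\ref{eq:w}) with
$u\circ\nu=w\circ\pi$. A continuous surjection of compact Hausdorff spaces is
a quotient map, so $w$ is discontinuous on every component of $\Lambda$.

\smallskip

\emph{The gluing of $Y$.} On the analytic set $\pi(\nu^{-1}Y_0)$ the function
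$w$ is continuous, so this set is finite. Consider also the analytic set
$$
R=\{(\pi(x),\pi(x')):\ \nu(x)=\nu(x')\}\subset\Lambda\times\Lambda .
$$
We have $w(p)=w(q)$ for $(p,q)\in R$, so $R$ contains no horizontal or
vertical curve. Thus $R$ is the union of a finite set and of a curve, whose
normalization $\Gamma$ comes with maps $a,b$ as in Lemma \ref{lem:corr}. Let
$F$ consist of $\pi(\nu^{-1}Y_0)$, the coordinates of the isolated points of
$R$, and the critical values of $a$ and $b$.

Let $G\subset\Lambda\setminus F$ be open with $a^{-1}(G)=b^{-1}(G)$, and put
$U=\nu(\pi^{-1}G)$. Then $\nu^{-1}U=\pi^{-1}G$ and $U\cap Y_0=\emptyset$.
Hence $Y\setminus U=Y_0\cup\nu(S\setminus\pi^{-1}G)$ is closed, and
\begin{equation}\label{eq:bd}
\nu\big(\partial(\pi^{-1}G)\big)\subset\partial U
\subset\nu(\pi^{-1}\partial G).
\end{equation}

\smallskip

\emph{The contradiction.} Choose $p_0$ and $\tau$ with
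$\liminf_{p\to p_0}w(p)<\tau<w(p_0)$. Define $K$ and $c$ as in Lemma
\ref{lem:corr}; then $c>\tau$ because $p_0\in K$. Fix $\de>0$ with
$c-(C_1+1)\de>\tau$, and a level $t\in(c-\de/2,c)$ to which the lemma applies.
We have $u\le c$ on the compact set $K'=\nu(\pi^{-1}K)$. So there is $r_0$
such that $u\le c+\de/2\le t+\de$ within distance $3r_0$ of $K'$. Let $r$ be
given by Proposition \ref{prop:min}.

Cover $S$ by finitely many connected open sets $O_j$ whose images under $\nu$
have diameter at most $r$. Choose $s>0$ smaller than the diameters of all the
sets $\pi(O_j)$, and so small that $d(\pi(x),K)<s$ implies
$d(\nu(x),K')<r_0$. Take $G$ from Lemma \ref{lem:corr}, and $U$ as above.

We check the hypotheses of Proposition \ref{prop:min}. Since $G$ is a union of
components of $\{w<t\}$, we have $w\ge t$ on $\partial G$, and (i) follows
from (\ref{eq:bd}). No connected set $\pi(O_j)$ is contained in $G$. So every
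$O_j$ which meets $\pi^{-1}G$ also meets its boundary, and (\ref{eq:bd}) gives
(ii). Condition (iii) holds by the choice of $r_0$ and $s$. Therefore
$u\ge t-C_1\de>\tau$ on $U$. This is absurd, since $G$ meets $\{w<\tau\}$.
\end{proof}

\section{Classes of numerical dimension one}

In this section $(S,\beta)$ is a connected compact K\"ahler manifold of
dimension $m\ge2$, and $\omega\ne0$ is a closed positive $(1,1)$-current on
$S$ with continuous potentials such that $\omega^2=0$. Its class is denoted by
$\alpha$. For real $(1,1)$-classes put
$q(\gamma,\gamma')=\int_S\gamma\wedge\gamma'\wedge\beta^{m-2}$. By the Hodge
index theorem,
\begin{equation}\label{eq:hodge}
q(\gamma,\alpha)=q(\gamma,\gamma)=0\quad\Longrightarrow\quad
\gamma\in\R\alpha .
\end{equation}

\subsection{An algebra of potentials}

Let $\cD$ be the real vector space spanned by the bounded $\omega$-psh
functions. Let $\cK$ be the cone of closed positive currents with bounded
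potentials and class in $\R_{\ge0}\,\alpha$. Define $\cD^0$ and $\cK^0$ in the
same way, with ``continuous'' in place of ``bounded''.

Elements of $\cD$ lie in $W^{1,2}$ and are at every point the limit of their
averages on small balls. Two cohomologous elements of $\cK$ differ by $dd^cg$
with $g\in\cD$, and $g\in\cD^0$ if they lie in $\cK^0$. All products below are
those of Bedford and Taylor \cite{BT}.

\begin{lem}\label{lem:alg}
\ 
\begin{enumerate}[\rm(1)]
\item If $T'$ is closed and $0\le T'\le T\in\cK$, then $T'\in\cK$. If
$T\in\cK^0$, then $T'\in\cK^0$.
\item $\cD$ and $\cD^0$ are algebras, stable under $\max$ and $\min$.
\item If $u\in\cD$ and $T\in\cK$, then $uT$ is closed and
$du\wedge d^cu\in\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
The product of two elements of $\cK$ is a positive current of zero mass, so it
vanishes.

(1) The local potentials of $T'$ and $T-T'$ are upper semicontinuous and add
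up to a potential of $T$. They are therefore locally bounded, and continuous
if $T\in\cK^0$. Then $T'\wedge T'=T'\wedge\omega=0$, and (\ref{eq:hodge})
applies.

(2) If $u$ is $\omega$-psh and $0\le u\le1/2$, then
\begin{equation}\label{eq:sq}
\omega+dd^cu^2=(1-2u)\,\omega+2u\,(\omega+dd^cu)+2\,du\wedge d^cu .
\end{equation}
So $u^2$ is $\omega$-psh, and products are obtained by polarization. For the
maximum use $\max(u_1-u_2,0)=\max(u_1,u_2)-u_2$.

(3) In the identity $2\,du\wedge d^cu=dd^cu^2-2u\,dd^cu$, both $dd^cu^2$ and
$dd^cu$ are differences of elements of $\cK$. Hence
$du\wedge d^cu\wedge T=0$, and $d(uT)=du\wedge T=0$ by the Cauchy-Schwarz
inequality. The same identity now shows that $du\wedge d^cu$ is closed. It is
dominated by an element of $\cK$, by (\ref{eq:sq}) and Cauchy-Schwarz, so (1)
applies.
\end{proof}

In particular, for $u\in\cD$ and $T\in\cK$, the current $uT=(u+C)T-CT$ is a
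difference of elements of $\cK$. These lie in $\cK^0$ when $T$ does, even if
$u$ is discontinuous.

\subsection{Walls}

In this subsection and the next we assume that $(S,\omega)$ is \emph{not
fibred}. Call a pair $(h,W)$ \emph{admissible} if $W=\{\xi>0\}$ for some
$\xi\in\cD^0$, and $h\in\cD^0$ is pluriharmonic on $W$.

\begin{lem}\label{lem:dep}
Let $(h,W)$ be admissible and let $x\in W$ satisfy $dh(x)\ne0$. Then every
$u\in\cD$ is a function of $h$ near $x$.
\end{lem}

\begin{proof}
Near a point of $W$ where $dh\neq0$, choose holomorphic coordinates with
$h=\operatorname{Re}z_1$. For every $g\in\cD$ the current $g\,dh\wedge d^ch$
is closed. So all elements of $\cD$ depend only on $z_1$ there.

For small $\e>0$, the function $\chi=\min(1,\max(0,\xi/\e-1))\in\cD^0$ has
compact support in $W$ and equals $1$ near $x$. The current
$T=\chi\,dh\wedge d^ch$ is a nonzero element of $\cK$ with bounded
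coefficients. Thus there are $c\in\R$ and $g\in\cD$ with
$$
dd^cg=(u-c)\,T,
$$
and $g$ is of class $C^1$ by elliptic regularity. It is enough to prove that
$dg\wedge dh=0$ on $W$. Indeed $g$, and then $u$, will depend only on
$\operatorname{Re}z_1$ near $x$.

Assume that $\Phi=(h,g):W\to\R^2$ has rank two somewhere. Its critical values
form a null set. For the points where $dh=0$ this is Sard's theorem for $h$.
Elsewhere it is Sard's theorem for a $C^1$ map of the plane, since $\Phi$
depends only on $z_1$. So $\Phi$ attains a regular value. Let $H$ be a
connected component of the corresponding fibre. It is locally given by
$z_1=\text{const}$, so it is a complex hypersurface on which $\xi$ is
constant. Being closed in $W$, it is compact.

The nearby fibres of the submersion $\Phi$ provide infinitely many disjoint
connected compact hypersurfaces homologous to $H$. On a compact K\"ahler
manifold, three disjoint connected effective divisors with proportional
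classes are contracted by a holomorphic map $\pi$ with connected fibres onto a
compact Riemann surface \cite{Tot,Per}. We apply this to $H$ and two of its
neighbors.

The class of $dh\wedge d^ch$ is a positive multiple of $\alpha$. This current
is smooth near $H$ and restricts to zero on $H$. So
$q([H],\alpha)=q([H],[H])=0$, and $[H]$ is a positive multiple of $\alpha$ by
(\ref{eq:hodge}). If $\gamma$ is the class of a fibre of $\pi$, then
$q(\gamma,[H])=q(\gamma,\gamma)=0$, so $\gamma$ is also proportional to
$\alpha$. Hence $(S,\omega)$ is fibred, a contradiction.
\end{proof}

\begin{defi}
A \emph{wall} is a connected component of $W\cap\{h=s\}$, where $(h,W)$ is
admissible and $s$ is a regular value of $h|_W$. The union of all walls is
denoted by $\cW$.
\end{defi}

By Lemma \ref{lem:dep}, \emph{every element of $\cD$ is constant on every
wall}. Applied to $\xi$, this shows that a wall is compact; it is thus a
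compact real analytic Levi-flat hypersurface. Applied to $\xi$ and $h$, it
shows that two walls are equal or disjoint. If there is one wall, there are
infinitely many.

Each wall $\Sigma\subset\{h=s\}$ supports a current $T_\Sigma\in\cK^0$ of
class $\alpha$. Indeed, restrict $dd^c\max(h,s)$ to a small neighborhood of
$\Sigma$ and extend it by zero. This gives a nonzero closed positive current
supported on $\Sigma$. It is dominated by an element of $\cK^0$ because
$\max(h,s)\in\cD^0$, so Lemma \ref{lem:alg} lets us normalize it.

\begin{lem}\label{lem:const}
Every element of $\cD^0$ is locally constant on $S\setminus\overline\cW$.
\end{lem}

\begin{proof}
Let $u$ be a continuous $\omega$-psh function which is nonconstant on an open
ball $O$. We show that $O$ meets a wall. For $t\in\R$ put
$$
T_t=dd^c\max(u,t)-\mathbf 1_{\{u>t\}}\,dd^cu .
$$
Choose smooth convex functions $\chi_k$ converging uniformly to
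$\max(\cdot,t)$, with $\chi_k'\to\mathbf 1_{(t,\infty)}$ pointwise. Then
$T_t$ is the limit of
$$
dd^c\chi_k(u)-\chi_k'(u)\,dd^cu=\chi_k''(u)\,du\wedge d^cu .
$$
These currents are positive. They are closed by Lemma \ref{lem:alg}, since
$\chi_k''(u)$ is a uniform limit of polynomials in $u$. So $T_t$ is closed and
positive, and it is supported on $\{u=t\}$. It lies in $\cK^0$, because
$$
\omega+dd^c\max(u,t)=T_t+\mathbf 1_{\{u>t\}}(\omega+dd^cu)
+\mathbf 1_{\{u\le t\}}\,\omega\ge T_t .
$$

Integrating the definition over $[\min u,\max u]$ gives
$\int T_t\,dt=du\wedge d^cu$. We can therefore find $t\ne t'$ such that $T_t$
and $T_{t'}$ are nonzero on $O$ and the two level sets have Lebesgue measure
zero. Write $T_t-\lambda T_{t'}=dd^ch$ with $\lambda>0$ and $h\in\cD^0$. With
$W=\{(u-t)^2(u-t')^2>0\}$, the pair $(h,W)$ is admissible. The function
$h\in W^{1,2}$ is nonconstant on $O$, so $dh\ne0$ somewhere in $O\cap W$. Thus
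$h(O\cap W)$ contains an interval, hence a regular value of $h|_W$.
\end{proof}

\subsection{Continuity along the walls}

The walls do not branch:

\begin{lem}\label{lem:three}
Let $\Sigma_1,\Sigma_2,\Sigma_3$ be distinct walls. No connected component of
their complement has a boundary meeting all three.
\end{lem}

\begin{proof}
Suppose $O$ is such a component. Write
$T_{\Sigma_i}-T_{\Sigma_1}=dd^cg_i$ with $g_i\in\cD^0$, for $i=2,3$. Let $h$
define $\Sigma_1$. The set $O$ contains a small half-ball bordering on
$\Sigma_1$. On it $g_2$ and $g_3$ are pluriharmonic functions of $h$, by Lemma
\ref{lem:dep}, so they are affine in $h$. A nontrivial combination
$g=a_2g_2+a_3g_3$ is thus constant on the half-ball, hence on $\overline O$.
Being constant on each wall, $g$ takes one value on all three. It is
pluriharmonic elsewhere, so it is constant on $S$. This gives a linear
relation between nonzero currents with disjoint supports, which is absurd.
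\end{proof}

\begin{prop}\label{prop:walls}
The restriction to $\overline\cW$ of a bounded $\omega$-psh function $u$ is
continuous.
\end{prop}

\begin{proof}
It suffices to prove that $u(y)\to u(x)$ when $y\in\cW$ tends to a point
$x\in\overline\cW$. By upper semicontinuity we only need $u(x)\le u(y)+o(1)$.
We may assume that the wall $\Sigma_y$ through $y$ does not contain $x$.

Suppose first that there are two walls $\Sigma_1,\Sigma_2$, not containing
$x$, which both meet the boundary of the component $O$ of
$S\setminus(\Sigma_1\cup\Sigma_2)$ containing $x$. Write
$$
T_{\Sigma_1}=\omega+dd^c\sigma,\qquad T_{\Sigma_2}-T_{\Sigma_1}=dd^cg,
\qquad \sigma,g\in\cD^0 .
$$
The function $w=u-\sigma$ is psh on $O$ and upper semicontinuous on $S$. By
the maximum principle, the values $g(\Sigma_1)$ and $g(\Sigma_2)$ are distinct
and $g(x)$ lies strictly between them.

For $y\in O$, let $O_y$ be the component of $O\setminus\Sigma_y$ containing
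$x$. Its boundary meets $\Sigma_y$, since $O$ is connected. By Lemma
\ref{lem:three}, this boundary lies in $\Sigma_y\cup\Sigma_k$ for $k=1$ or
$k=2$. The number
$$
\lambda_y=\frac{w(\Sigma_k)-w(y)}{g(\Sigma_k)-g(y)}
$$
stays bounded as $y\to x$, and $w-\lambda_yg$ is constant on
$\Sigma_y\cup\Sigma_k$. The maximum principle on $O_y$ gives
$$
w(x)\le w(y)+\lambda_y\,(g(x)-g(y))=w(y)+o(1).
$$
Since $\sigma$ is continuous, this is the required inequality.

If there is no such pair of walls, fix any wall $\Sigma_1$ not containing $x$.
Let $O$ be the component of its complement containing $x$, and define $w$ and
$O_y$ as before. The boundary of $O_y$ meets $\Sigma_y$, so it now misses
$\Sigma_1$. Hence $w(x)\le w(y)$.
\end{proof}

\subsection{Criteria for tameness}

\begin{theo}\label{thm:crit}
The pair $(S,\omega)$ is tame in each of the following cases:
\begin{enumerate}[\rm(1)]
\item it has the approximation property;
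\item $\alpha$ contains a positive current with continuous potentials whose
support is $S$;
\item $\omega$ is smooth and $S$ contains no compact real analytic Levi-flat
hypersurface.
\end{enumerate}
\end{theo}

\begin{proof}
We may assume that $(S,\omega)$ is not fibred. Let $u$ be a bounded
$\omega$-psh function.

(1) By Lemma \ref{lem:const} and approximation, $u$ is constant on the closure
of each component of $S\setminus\overline\cW$. It remains to check continuity
at a point $x\in\overline\cW$. If $y\notin\overline\cW$, let $y'$ be the first
point of $\overline\cW$ on a minimizing geodesic from $y$ to $x$. Then
$u(y)=u(y')$ and $d(y',x)\le d(y,x)$. We conclude by Proposition
\ref{prop:walls}.

\smallskip

For the other two cases let $\mu$ be the probability measure proportional to
$\omega\wedge\beta^{m-1}$. We claim that if $\mu(S\setminus\overline\cW)>0$,
then $u$ is $\mu$-almost everywhere equal to a constant $c$. Indeed, for
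$\phi\in\cD$, the remark following Lemma \ref{lem:alg} gives
$$
\Big(\phi-\int\phi\,d\mu\Big)\,\omega=dd^cg,\qquad g\in\cD^0 .
$$
By Lemma \ref{lem:const} the right-hand side vanishes outside $\overline\cW$,
so $\phi=\int\phi\,d\mu$ almost everywhere there. Taking $\phi=u$ and
$\phi=u^2$, we find that $u$ has zero variance, as claimed.

\smallskip

(2) Tameness depends only on the class, so we may assume that $\omega$ has
full support. If $\overline\cW=S$, Proposition \ref{prop:walls} applies.
Otherwise $u=c$ almost everywhere for $\mu$, hence on a dense set. So $u\ge c$
by upper semicontinuity, and
$$
\int_Sdu\wedge d^cu\wedge\beta^{m-1}
=-\int_S(u-c)\,(\omega+dd^cu)\wedge\beta^{m-1}\le0 .
$$
Thus $u$ is constant.

\smallskip

(3) Here $\cW=\emptyset$, so the claim gives $u=c$ on the open set
$V=\{\omega\ne0\}$. Then
$dd^cu=\mathbf 1_{S\setminus V}(\omega+dd^cu)\ge0$, and $u$ is constant.
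\end{proof}

\begin{proof}[Proof of Theorem B and Corollary C]
The class of $\omega$ on $X$ is nef and big. By \cite{CT}, $Y$ is the union of
the subvarieties of positive dimension on which it has zero volume. The same
theorem, applied to a resolution $S$ of a component of $Y$, shows that
$\int_S\omega_S^{\dim S}=0$; otherwise these subvarieties could not cover the
component. In particular $\omega_S=0$ if $S$ is a curve, and $\omega_S^2=0$ if
$S$ is a surface.

If $\omega_S=0$, the $\omega_S$-psh functions are constant and $(S,\omega_S)$
is tame. The other components are tame by Theorem \ref{thm:crit}(1) in the
situation of Theorem B. In that of Corollary C, a surface is tame by
definition if (a) fails (after a Stein factorization), and by Theorem
\ref{thm:crit}(2) or (3) if (b) or (c) fails. Theorem \ref{thm:tame} completes
both proofs.
\end{proof}

\section{Concluding remarks}

\subsection{Viscosity solutions}

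We recover Corollary B of \cite{EGZ11} in the cases treated above.

\begin{coro}
Assume that $\omega$ is smooth and satisfies the hypotheses of Theorem
\ref{thm:tame}. Let $v\ge0$ have continuous density, with $\int_Xv>0$. Then
$(DMA^1_v)$ has a unique viscosity solution on $X$, namely its bounded
pluripotential solution.
\end{coro}

\begin{proof}
The unique bounded pluripotential solution \cite{EGZ09} is continuous by
Theorem \ref{thm:tame}. It is then a viscosity solution, by the local results
of \cite{EGZ11}, which are not affected by the erratum. Conversely, a
viscosity solution is a continuous $\omega$-psh function and a pluripotential
subsolution \cite{EGZ11}. The envelope of a viscosity supersolution is a
pluripotential supersolution \cite{GLZ}, so it solves the equation in the
pluripotential sense.
\end{proof}

One should not expect to deduce this from a comparison principle valid on all
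of $X$. Suppose that $\omega$ vanishes along a smooth connected compact curve
$Z$, and let $\f$ be the continuous solution, which is constant on $Z$. If a
test function $\phi$ touches $\f-\mathbf 1_Z$ from below at a point of $Z$,
then $\phi|_Z$ has a local maximum there, so $\omega+dd^c\phi$ is not positive
definite. Thus $\f-\mathbf 1_Z$ is a lower semicontinuous supersolution which
does not dominate $\f$.

\subsection{The remaining case}

The reduction to surfaces in Theorem B loses nothing.

\begin{prop}
The following statements are equivalent:
\begin{enumerate}[\rm(1)]
\item every smooth semipositive and big closed form on a projective threefold
has the approximation property;
\item every smooth semipositive closed form $\omega_S$ with $\omega_S^2=0$ on
a projective surface $S$ has the approximation property.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem B shows that (2) implies (1). Conversely, let $p:X\to S$ be the
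$\mathbb P^1$-bundle obtained by blowing up the vertex of a projective cone
over $S$, and let $S_0\simeq S$ be the exceptional divisor. The pull-back
$\omega_1$ of the Fubini-Study form of the cone is semipositive and big, and
restricts to zero on $S_0$. Put $\omega=p^*\omega_S+\omega_1$. If $u$ is
$\omega_S$-psh, then $u\circ p$ is $\omega$-psh, and its continuous
approximants restrict on $S_0$ to continuous approximants of $u$.
\end{proof}

By Proposition \ref{prop:walls} and the proof of Theorem \ref{thm:crit}(1),
what is missing is the following. Lemma \ref{lem:const} says that continuous
potentials are constant on the closure of each component of
$S\setminus\overline\cW$, and one needs the same for bounded ones. A test case
is the anticanonical class of the plane blown up at nine points in Diophantine
position, for which Brunella \cite{Bru} constructed a smooth semipositive form
supported near the cubic. Our arguments do not decide whether this surface is
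tame.

\end{document}
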